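\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbf E}
\newcommand{\bD}{\bar D_t}
\newcommand{\bd}{\bar\delta}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf Consistent pairs of generalized invariant manifolds\\
and integrability of evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized invariant manifold of an evolution equation is an ordinary
differential equation compatible with its linearization. Habibullin,
Khakimova and Smirnov conjectured that an equation is integrable exactly
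when it has a consistent pair of linear manifolds of this kind whose ratio
is a recursion operator. We determine which consistent pairs give recursion
operators, and we disprove the conjecture. The main counterexample is the
autonomous scalar equation $u_t=9u_{xx}^4/u_{xxx}^2-u_x^2+6uu_x$. It has a
consistent pair, a rational recursion operator, a Lax pair and infinitely
many local conservation laws. Nevertheless its algebra of local symmetries
is four-dimensional and consists of point symmetries. We also give
counterexamples in the opposite direction.
\end{abstract}

\section{Introduction}

The subject of this article is the relation between generalized invariant
manifolds and integrability. These manifolds were introduced in \cite{HKP}
as a source of Lax pairs and were studied further in
\cite{HK,Khakimova,Zhang}. In \cite{HKS} they were used to derive the Lax
pairs, recursion operators and Dubrovin equations for the NLS and mKdV
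equations. In both cases the recursion operator is the ratio $L_1^{-1}L_2$
of two differential operators, all linear combinations of which define
generalized invariant manifolds. The authors of \cite{HKS} conjectured that
such a \emph{consistent pair} exists exactly for the integrable equations.

We show that this is not so. In the symmetry approach an equation is called
integrable if it has infinitely many higher symmetries
\cite[Definition 1.1]{Sokolov}. Our main result is that the equation
\begin{equation}\label{E}
u_t=9\,\frac{u_{xx}^4}{u_{xxx}^2}-u_x^2+6uu_x
\end{equation}
has a consistent pair whose ratio is a recursion operator, but has only
point symmetries. Neither the equation nor the pair depends explicitly on
$x$ or $t$.

Equation \eqref{E} has a formal symmetry and is mapped to the KdV equation
by a differential substitution. One might therefore try to save the
conjecture by understanding integrability more broadly, as the existence of
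a formal symmetry or as solvability by a substitution. Then the other
implication fails. The equation
\begin{equation}\label{B}
v_t=v_{xx}+2vv_x+3x^2+t
\end{equation}
is linearizable and has a formal symmetry, but no consistent pair gives a
recursion operator for it.

Let us compare this with earlier work. Theorems that produce local
hierarchies from a recursion operator were proved in
\cite{SW,Sergyeyev,Carpentier} under additional assumptions, such as weak
nonlocality. Equation \eqref{E} shows that rationality alone is not enough.
The closest example known to us is the triangular two-component system of
Bakirov, which has a formal recursion operator \cite{Bilge} and only one
higher symmetry \cite{BSW}. We know of no earlier example that is scalar or
has a rational recursion operator. Systems with a hierarchy for which no
recursion operator in closed form is known are discussed in
\cite{Sergyeyev2,Sakovich}. It is also known that differential substitutions
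can destroy the locality of symmetries, see \cite{SS} and
\cite[\S1.4.2]{Sokolov}, and our construction uses this effect. Equation
\eqref{E} lies outside the classes of fully nonlinear equations studied in
\cite{Heredero,Euler}.

The article is organized as follows. In \S2 we recall the definitions and
the conjecture. In \S3 we prove that the leading coefficients of a
consistent pair decide whether its ratio is a recursion operator. Equation
\eqref{E} is studied in \S4. The examples in the opposite direction are
given in \S5. One lemma needed in \S4 is proved in the Appendix.

\section{Linear invariant manifolds and the conjecture}

We consider scalar equations
\begin{equation}\label{main}
u_t=f(x,t,u,u_1,\dots,u_k),\qquad u_j=\frac{\partial^ju}{\partial x^j},
\end{equation}
of order $k\ge2$, together with their linearizations
\begin{equation}\label{lin}
U_t=f_*U,\qquad f_*=\sum_j\frac{\partial f}{\partial u_j}D_x^j.
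\end{equation}
All considerations are local. Let $\F$ be the field of germs of meromorphic
functions of finitely many of the variables $x,t,u,u_1,\dots$. The total
derivatives $D_x$ and $D_t$ act on $\F$, and the kernel of $D_x$ consists of
the functions of $t$. A \emph{local symmetry} is a solution $G\in\F$ of
$D_tG=f_*G$.

Let $\D=\F[D_x]$ be the ring of differential operators. All its left and
right ideals are principal. It is contained in the skew field of
pseudodifferential series $\sum_{j\le m}a_jD_x^j$. For a series $L$ we put
\[
\nabla L=D_t(L)+Lf_*,
\]
where $D_t$ acts on the coefficients. Thus $D_t(LU)=(\nabla L)U$ by virtue
of \eqref{lin}, and $\nabla(AL)=D_t(A)L+A\nabla L$. Division with remainder
shows that the definitions of \cite{HKS} can be written as follows.

\begin{definition}
A nonzero operator $L\in\D$ defines a linear generalized invariant manifold
$LU=0$ if $\nabla L=NL$ for some $N\in\D$.
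\end{definition}

\begin{definition}
Operators $L_1,L_2\in\D$ form a consistent pair if each of their nonzero
linear combinations with constant coefficients defines a generalized
invariant manifold.
\end{definition}

We always assume that the two manifolds are different, that is,
$L_2\notin\F L_1$. A pair is called \emph{autonomous} if its coefficients do
not depend explicitly on $x$ and $t$. In \cite{HKS} the linear manifolds are
written with such coefficients, although the general definition there allows
$x$ and $t$. We treat both versions.

A \emph{recursion operator} is a series $R$ satisfying
\begin{equation}\label{rec}
D_t(R)=[f_*,R].
\end{equation}
It is \emph{rational} if it is a ratio of differential operators. A first
order solution of \eqref{rec}, rational or not, is called a \emph{formal
symmetry} \cite{MSS}.

\begin{conjecture}[\cite{HKS}]\label{conj}
Integrability of \eqref{main} is equivalent to the existence of a consistent
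pair whose ratio $R=L_1^{-1}L_2$ is a recursion operator.
\end{conjecture}

\section{Description of the consistent pairs}

\subsection{Consistent pairs and recursion operators}

In \cite{HKS} the recursion property of the ratio is mentioned in passing,
as something that holds in fact. It does not follow from consistency, and we
begin by describing the exceptions.

\begin{definition}
A consistent pair is degenerate if $\ord L_1=\ord L_2$ and the ratio $s$ of
the leading coefficients of $L_2$ and $L_1$ satisfies $D_xs\ne0$.
\end{definition}

\begin{theorem}\label{pairs}
\begin{enumerate}
\item The ratio $R=L_1^{-1}L_2$ of a consistent pair is a recursion operator
if and only if the pair is nondegenerate.
\item For a degenerate pair there is a nonzero $P\in\D$ of order at most
$k-1$ such that $PL_2=sPL_1$. All the manifolds $(L_2-\lambda L_1)U=0$ then
lie in the single generalized invariant manifold $PL_1U=0$.
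\item Every nonconstant rational recursion operator is the ratio of a
nondegenerate consistent pair.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.}
Write $\nabla L_i=N_iL_i$. Both $N_i$ have the same leading term as $f_*$,
so $\Delta=N_2-N_1$ has order at most $k-1$. Applying $\nabla$ to
$L_2=L_1R$ we get
\begin{equation}\label{Delta}
\Delta L_2=L_1\bigl(D_t(R)-[f_*,R]\bigr).
\end{equation}
Hence $R$ is a recursion operator if and only if $\Delta=0$.

Suppose that $\Delta=0$. If $R=s+\dots$ has order zero, the coefficient of
$D_x^{k-1}$ in \eqref{rec} gives $D_xs=0$. So the pair is nondegenerate.

Suppose that $\Delta\ne0$. Put $T=L_2L_1^{-1}$ and
$L_\lambda=L_2-\lambda L_1=(T-\lambda)L_1$. We have
\[
\nabla L_\lambda=N_2L_\lambda+\lambda\Delta L_1,
\]
so consistency gives $\Delta(T-\lambda)^{-1}\in\D$ for all $\lambda\neq0$.
Therefore the left ideal
\[
J=\{X\in\D:\ X(T-\lambda)^{-1}\in\D
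\text{ for all but finitely many }\lambda\}
\]
contains $\Delta$. Write $J=\D P$, where $P\ne0$ and $\ord P\le k-1$. The
identity
\begin{equation}\label{res}
(T-\mu)^{-1}-(T-\lambda)^{-1}=(\mu-\lambda)(T-\mu)^{-1}(T-\lambda)^{-1}
\end{equation}
shows that $P(T-\mu)^{-1}\in J$ for all but finitely many $\mu$. For these
$\mu$ the series
\[
Y_\mu=P(T-\mu)^{-1}P^{-1}=(PTP^{-1}-\mu)^{-1}
\]
is a differential operator. For two such values \eqref{res} gives
$Y_\mu-Y_\lambda=(\mu-\lambda)Y_\mu Y_\lambda$. Comparing orders, we see
that one of $Y_\mu$, $Y_\lambda$ is a function. Hence $PTP^{-1}$ is a
function $s$, that is, $PL_2=sPL_1$.

It follows that $\ord L_1=\ord L_2$ and that $s$ is the ratio of the leading
coefficients. If $D_xs=0$, then $s$ commutes with $P$ and $L_2=sL_1$, which
was excluded. So the pair is degenerate, and the first statement is proved.

The ideal $\D PL_1=JL_1$ consists of the elements of $\D L_1$ that lie in
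all but finitely many $\D L_\lambda$. Each of these ideals is preserved by
$\nabla$, so $PL_1U=0$ is a generalized invariant manifold. Together with
$PL_\lambda=(s-\lambda)PL_1$ this gives the second statement.

Finally, let $R=L_1^{-1}L_2$ be a nonconstant recursion operator. After
cancelling a common left factor we have $L_1X+L_2Y=1$ with $X,Y\in\D$. By
\eqref{Delta} the series $N=(\nabla L_i)L_i^{-1}$ is the same for $i=1,2$.
Then $N=(\nabla L_1)X+(\nabla L_2)Y\in\D$, and $\nabla L=NL$ for every
linear combination $L$ of $L_1$ and $L_2$. If $L_2=sL_1$ with $s\in\F$, then
$D_ts=[N,s]$. This forces $D_xs=D_ts=0$, so $R$ would be constant. The
theorem is proved.

\begin{remark}
Every equation \eqref{main} that does not contain $x$ and $t$ has the
degenerate consistent pair $L_1=u_1D_x-u_2$, $L_2=fD_x-D_x(f)$. Indeed, a
linear combination has the form $L=GD_x-D_x(G)$, where $G=\lambda u_1+\mu f$
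is a symmetry. The operator $\nabla L$ annihilates $G$ and so is divisible
by $L$. These are trivial manifolds in the sense of \cite{Khakimova,HKS}.
Conjecture~\ref{conj} must therefore be read as a statement about
nondegenerate pairs.
\end{remark}

\subsection{Differential substitutions}

Let $y,v\in\F$ and $D_xy\ne0$. Put
\[
D_y=\frac1{D_xy}D_x,\qquad \bD=D_t-D_t(y)D_y,\qquad v_j=D_y^jv.
\]
The functions $y,v$ define a differential substitution to an equation
$v_t=g(y,t,v,v_1,\dots)$ if $t,y,v,v_1,\dots$ are functionally independent
and $\bD v=g$. For $\phi\in\F$ we introduce the variation at fixed $y$:
\[
\bd\phi=\phi_*U-D_y(\phi)\,y_*U.
\]
We write $\bd v=QU$, where $Q=v_*-v_1y_*\ne0$. If $\phi$ and $y$ do not
contain $t$ explicitly, then $\bD\phi$ is obtained from $\bd\phi$ by setting
$U=f$.

\begin{lemma}\label{subst}
By virtue of \eqref{lin} the derivations $D_y$, $\bD$, $\bd$ commute, and
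$V=QU$ satisfies $\bD V=g_*V$. If $K_1,K_2$ is a nondegenerate consistent
pair for $v_t=g$, then $K_1Q,K_2Q$ is a nondegenerate consistent pair for
\eqref{main}.
\end{lemma}

\noindent\textbf{Proof.}
The derivations $D_x$, $D_t$ and $\phi\mapsto\phi_*U$ commute. Hence each
commutator of $D_y$, $\bD$, $\bd$ is a multiple of $D_y$. It annihilates
$y$, so it is zero. Applying $\bd$ to $\bD v=g$ gives $\bD V=g_*V$. If
$\bD(K)+Kg_*=NK$, then
\[
D_t(KQU)=\bigl(N+D_t(y)D_y\bigr)KQU.
\]
Thus the new pair is consistent. The common factor $Q$ changes neither the
difference of the orders nor the ratio of the leading coefficients. The
lemma is proved.

\section{An equation with a consistent pair and no higher symmetries}

In this section $f=9u_2^4/u_3^2-u_1^2+6uu_1$ is the right-hand side of
\eqref{E}. We work near a point where $u_2u_3\ne0$.

\subsection{Relation with the KdV equation}

Fix a branch of the cube root and put
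\begin{equation}\label{change}
y=\Bigl(\frac{3}{2u_2}\Bigr)^{1/3},\qquad v=yu_1,\qquad
q=\frac{u_1^2}{2u_2}-u,\qquad w=\frac{u_1}{2u_2}-\frac x2.
\end{equation}
The inverse formulas are
\begin{equation}\label{inverse}
x=\tfrac23y^2v-2w,\qquad u=\tfrac13yv^2-q,\qquad u_1=\frac vy,\qquad
u_2=\frac3{2y^3}.
\end{equation}
We have
\begin{equation}\label{Dy}
D_y=-\frac{3u_2}{yu_3}D_x,\qquad v_1-u_1=yD_yu_1=-\frac{3u_2^2}{u_3}.
\end{equation}
Each $v_j$ with $j\ge1$ has order $j+2$ and can be solved for $u_{j+2}$. So
$t,y,q,w,v,v_1,\dots$ is another system of coordinates for the field $\F$.

\begin{lemma}\label{kdv}
By virtue of \eqref{E},
\begin{equation}\label{cover}
\begin{aligned}
&D_yq=v^2, &&\bD q=2vv_2-v_1^2+4v^3,\\
&D_yw=yv, &&\bD w=y(v_2+3v^2)-v_1-3q,
\end{aligned}
\end{equation}
and $v$ satisfies the KdV equation
\begin{equation}\label{KdV}
\bD v=v_3+6vv_1.
\end{equation}
\end{lemma}

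\noindent\textbf{Proof.}
Write $q=\frac13y^3u_1^2-u$ and $w=\frac13y^3u_1-\frac x2$. Since
$\frac23y^3u_2=1$, we get $D_xq=v^2D_xy$ and $D_xw=yvD_xy$. This is the left
column of \eqref{cover}. The same expressions give
\begin{equation}\label{var}
\bd w=\frac{U_x}{2u_2}=\frac{D_yU}{2D_yu_1},\qquad \bd q=2u_1\bd w-U.
\end{equation}
By \eqref{inverse} and \eqref{Dy},
\[
f=(v_1-u_1)^2-u_1^2+6uu_1=v_1^2+2v^3-2u_1(v_1+3q),
\]
and therefore
\begin{align*}
D_yf&=2(v_1-u_1)(v_2+3v^2)-2(v_1+3q)D_yu_1\\
&=2D_y(u_1)\bigl(y(v_2+3v^2)-v_1-3q\bigr).
\end{align*}
Setting $U=f$ in \eqref{var} we obtain the right column of \eqref{cover}.
Finally, $y\bD v=D_y\bD w=y(v_3+6vv_1)$. The lemma is proved.

\begin{remark}
This explains how \eqref{E} was found. The function $w+3tq$ is the potential
of the classical density $yv+3tv^2$ of the KdV equation, which the higher
KdV flows do not conserve. Adding the second potential $q$ makes
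\eqref{cover} independent of $t$. Formulas \eqref{inverse} reduce the
Pfaffian system $dq=v^2dy$, $dw=yv\,dy$ to the Engel normal form
\cite{BCGGG}, and so turn \eqref{cover} into one scalar equation.
\end{remark}

\subsection{Consistent pair of linear invariant manifolds}

Applying $\bd$ to $D_yw=yv$ and using \eqref{var}, we find the linearized
substitution
\begin{equation}\label{Q}
Q=\frac1y\,D_y\circ\frac1{2u_2}D_x.
\end{equation}

\begin{theorem}\label{pair}
The operators
\[
L_1=D_y\circ\frac1{v_1}\,Q,\qquad
L_2=\Bigl(D_y\circ\frac1{v_1}\bigl(D_y^2+4v\bigr)+2\Bigr)Q
\]
of orders three and five form an autonomous consistent pair for \eqref{E}.
Their ratio is a recursion operator of order two.
\end{theorem}

\noindent\textbf{Proof.}
The KdV equation has the Lenard recursion operator \cite{Olver}
\[
\R=D_y^2+4v+2v_1D_y^{-1}=K_1^{-1}K_2,
\]
where $K_1=D_y\circ v_1^{-1}$ and $K_2=D_y\circ v_1^{-1}(D_y^2+4v)+2$. These
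two operators have no common left factor of positive order, because $K_1$
has order one and $\R$ is not differential. By the last part of the proof of
Theorem~\ref{pairs} they form a consistent pair; it is the one found in
\cite{HKP}. By Lemmas~\ref{subst} and~\ref{kdv} the operators $L_i=K_iQ$
form a consistent pair for \eqref{E}. By \eqref{change} and \eqref{Dy} their
coefficients depend only on $u_1,u_2,\dots$. Their orders are different, so
Theorem~\ref{pairs} applies. The theorem is proved.

\medskip

In particular, the square root of $L_1^{-1}L_2=Q^{-1}\R Q$ is a formal
symmetry of \eqref{E}.

\subsection{Symmetries}

Let $\E=\sum_j(-D_y)^j\circ\partial/\partial v_j$ be the Euler operator. We
apply it only to functions that do not depend on $q$ and $w$.

\begin{lemma}\label{exact}
Let $\rho\in\F$ be independent of $q,w$, and let $\rho=D_y\phi$ with
$\phi\in\F$. Then $\E\rho=2a(t)v+b(t)y$ for some functions $a$ and $b$.
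\end{lemma}

\noindent\textbf{Proof.}
By \eqref{cover} the fields $\partial_q$ and $\partial_w$ commute with
$D_y$. Hence $\phi_q=a(t)$ and $\phi_w=b(t)$. So
$\rho=av^2+byv+D_y\phi_0$, where $\phi_0=\phi-aq-bw$ is independent of
$q,w$. It remains to apply $\E$. The lemma is proved.

\begin{lemma}\label{shadow}
Every solution $W\in\F$ of the linearized KdV equation
\begin{equation}\label{linKdV}
\bD W=FW,\qquad F=D_y^3+6vD_y+6v_1,
\end{equation}
is independent of $q$ and $w$.
\end{lemma}

The proof is given in the Appendix. We also need two classical facts about
the KdV equation. Define differential polynomials $\gamma_j=v_{2j}+\dots$,
$j\ge0$, without constant terms by
\[
\gamma_{-1}=\tfrac12,\qquad
D_y\gamma_{j}=(D_y^3+4vD_y+2v_1)\gamma_{j-1}.
\]
Thus $\gamma_0=v$ and $\gamma_1=v_2+3v^2$. First, the $\gamma_j$ are
conserved densities, and \cite{GD}
\begin{equation}\label{GD}
\E\gamma_j=2(2j+1)\gamma_{j-1},\qquad j\ge0.
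\end{equation}
Second, every local symmetry of the KdV equation, with explicit dependence
on $y$ and $t$ allowed, is a finite sum
\begin{equation}\label{all}
W=\sum_{j\ge0}c_jD_y\gamma_j+\alpha(1+6tv_1)+\beta(2v+yv_1+3tD_y\gamma_1)
\end{equation}
with constant $c_j,\alpha,\beta$ \cite{IS,MS}.

\begin{theorem}\label{sym}
The local symmetries of \eqref{E}, of all orders and with explicit
dependence on $x$ and $t$ allowed, form the four-dimensional space spanned
by
\begin{equation}\label{four}
u_x,\qquad f,\qquad 1+6tu_x,\qquad u+tf.
\end{equation}
\end{theorem}

\noindent\textbf{Proof.}
The functions \eqref{four} are linearly independent. They are symmetries
because $f$ does not contain $x,t$ and satisfies $f_*(1)=6u_1$ and
$f_*(u)=2f$. They correspond to the two translations, the Galilean
transformation and a scaling. It remains to bound the dimension by four.

Let $G$ be a local symmetry and $W=QG$. By Lemma~\ref{subst} the function
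$W$ solves \eqref{linKdV}. By Lemma~\ref{shadow} it is a local symmetry of
the KdV equation, so it has the form \eqref{all}. Integrating by parts and
using \eqref{GD} we get
\begin{equation}\label{EyW}
\E(yW)=-\sum_{j\ge0}2(2j+1)c_j\gamma_{j-1}-6\alpha t-18\beta tv.
\end{equation}
On the other hand, \eqref{Q} gives
\[
yW=D_y\Bigl(\frac{D_xG}{2u_2}\Bigr).
\]
By Lemma~\ref{exact} the expression \eqref{EyW} equals $2a(t)v+b(t)y$. Since
$\gamma_{j-1}=v_{2j-2}+\dots$, we have $c_j=0$ for $j\ge2$. The terms
without $v$ then give $c_0+6\alpha t=0$, so $c_0=\alpha=0$. Hence the image
of the map $G\mapsto QG$ has dimension at most two.

If $QG=0$, then $G=g_1(t)u_1+g_0(t)$ by \eqref{Q}. The symmetry condition
reads $\dot g_1u_1+\dot g_0=6g_0u_1$. So the kernel is spanned by $u_1$ and
$1+6tu_1$. The theorem is proved.

\medskip

Theorems~\ref{pair} and~\ref{sym} show that the condition in
Conjecture~\ref{conj} does not imply the existence of higher symmetries.

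\subsection{Lax pair, conservation laws and particular solutions}

The other attributes of integrability are present. By Lemma~\ref{kdv} the
Lax pair of the KdV equation,
\[
D_y^2\psi=(\lambda-v)\psi,\qquad \bD\psi=(4\lambda+2v)D_y\psi-v_1\psi,
\]
is compatible by virtue of \eqref{E}, and its coefficients are local
functions of $u$.

The functions $\gamma_jD_xy$ are local conserved densities of \eqref{E}. A
combination $\sum_{j\ge2}c_j\gamma_jD_xy$ is a total $x$-derivative only if
$\sum_{j\ge2}c_j\gamma_j\in D_y\F$. By Lemma~\ref{exact} and \eqref{GD} all
$c_j$ then vanish. So there are infinitely many independent local
conservation laws.

Finally, let $v(y,t)$ be a solution of the KdV equation, for instance a
finite-gap solution found from the Dubrovin equations. Then $q$ and $w$ are
obtained from \eqref{cover} by quadratures. The first two formulas
\eqref{inverse} give a solution of \eqref{E} in parametric form wherever
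$y\neq0$ and $(v/y)_y\ne0$.

\section{Integrable equations without consistent pairs}

We turn to the other implication in Conjecture~\ref{conj}.

\subsection{Autonomous pairs}

If the pair is required to be autonomous, this implication fails even for an
autonomous equation with a hierarchy of symmetries. Take the KdV equation
$u_t=u_3+6uu_1$ and the standard substitution $y=u$, $v=u_1$. Here
$Q=D_x-u_2/u_1$, and
\[
\bD v=v^2D_y\Bigl(\frac{u_3+6uu_1}{u_1}\Bigr)
=v^2D_y\bigl(D_y(vv_1)+6y\bigr).
\]
We arrive at the equation
\begin{equation}\label{Dym}
v_t=v^3v_{yyy}+3v^2v_yv_{yy}+6v^2.
\end{equation}

\begin{theorem}\label{dym}
Equation \eqref{Dym} has local symmetries of arbitrarily high order. It has
no nondegenerate consistent pair with coefficients independent of $y$ and
$t$.
\end{theorem}

\noindent\textbf{Proof.}
Let $G$ be the flow of order $2j+1\ge3$ of the KdV hierarchy. The function
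$QG$ does not contain $x$, so it is a function of $y,v,\dots,v_{2j+1}$ of
order $2j+1$. By Lemma~\ref{subst} it is a symmetry of \eqref{Dym}.

Suppose that a pair as in the statement exists. By Lemma~\ref{subst} and
Theorem~\ref{pairs} the KdV equation then has a nonconstant recursion
operator $R$ whose coefficients depend only on $u_1,u_2,\dots$. Let
\[
\Lambda=(D_x^2+4u+2u_1D_x^{-1})^{1/2}=D_x+\dots
\]
and expand $R=\sum_j b_j\Lambda^j$. If $b_m$ were the highest nonconstant
coefficient, then \eqref{rec} would give $D_xb_m=0$. This is impossible,
since $b_m$ does not contain $t$. So all $b_j$ are constant.

The derivation $\partial_u$ commutes with $D_x$, and
$\partial_u(\Lambda^2)=4$. The map $X\mapsto X\Lambda+\Lambda X$ is
injective, so $\partial_u\Lambda=2\Lambda^{-1}$. Therefore
\[
0=\partial_uR=\sum_j2jb_j\Lambda^{j-2}.
\]
Hence $R$ is constant, a contradiction. The theorem is proved.

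\subsection{Arbitrary pairs}

We now allow the coefficients to depend on $x$ and $t$. The Cole--Hopf
substitution $v=u_x/u$ relates \eqref{B} to the linear equation
\begin{equation}\label{heat}
u_t=Hu,\qquad H=D_x^2+x^3+tx.
\end{equation}

\begin{theorem}\label{burgers}
Equations \eqref{B} and \eqref{heat} have formal symmetries, but neither of
them has a nondegenerate consistent pair.
\end{theorem}

\noindent\textbf{Proof.}
Let $\Bbbk$ be the field of meromorphic germs in $t$. For $R=\sum r_jD_x^j$
the coefficient of $D_x^{j+1}$ in $D_t(R)=[H,R]$ expresses $2D_xr_j$
linearly through the $r_i$ with $i>j$ and their derivatives, with
coefficients in $\Bbbk[x]$. By descending induction every solution has
$r_j\in\Bbbk[x]$. Conversely, these equations can be solved one after
another, starting from $R=D_x+\dots$. This gives a formal symmetry of
\eqref{heat}. Its conjugate by $Q=D_x\circ u^{-1}$ is the formal symmetry
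$D_x\circ\sum r_j(D_x+v)^jD_x^{-1}$ of \eqref{B}.

By Lemma~\ref{subst} and Theorem~\ref{pairs} it remains to show that every
rational recursion operator $R$ of \eqref{heat} is constant. The condition
$L_1R\in\D$ is a homogeneous linear algebraic system over $\Bbbk[x]$ for the
coefficients of $L_1$. It has a nonzero solution over $\F$, and hence over
$\Bbbk[x]$. So $R$ belongs to the skew field of fractions of the Weyl
algebra $\Bbbk[x,D_x]$.

We use weighted principal symbols, as in \cite{Dixmier}. Put $\deg x=2$,
$\deg D_x=3$ and $\deg t=0$. Let $\sigma(A)\in\Bbbk[x,\xi]$ be the part of
highest degree of $A$, with $D_x$ replaced by $\xi$. The degree and the
symbol extend to fractions by $\sigma(A^{-1}B)=\sigma(B)/\sigma(A)$. The
derivation $\partial_t$ does not raise the degree. The commutator $[H,A]$
has degree at most $\deg A+1$, and its part of this degree is
$\{h,\sigma(A)\}$, where
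\[
h=\sigma(H)=\xi^2+x^3,\qquad \{h,g\}=2\xi g_x-3x^2g_\xi.
\]
Regard $\Bbbk(x,\xi)$ as the function field of the elliptic curve
$\xi^2=h-x^3$ over $\Bbbk(h)$. On this curve $dg=\{h,g\}\,dx/(2\xi)$. This
has two consequences.
\begin{itemize}
\item[(a)] If $g$ is homogeneous and $\{h,g\}=0$, then $g=c(t)h^m$ with
$m\in\mathbb Z$.
\item[(b)] The equations $\{h,g\}=c$ and $\{h,g\}=cx$ with
$0\ne c\in\Bbbk(h)$ have no solutions. Indeed, $dx/\xi$ is holomorphic, and
a primitive of $x\,dx/\xi$ would have a single simple pole.
\end{itemize}

Let $R\ne0$. The terms of highest degree in $\partial_tR=[H,R]$ give
$\{h,\sigma(R)\}=0$, so $\sigma(R)=c(t)h^m$. The difference $S=R-cH^m$ is
zero or has degree less than $6m$, and
\begin{equation}\label{S}
[H,S]-\partial_tS=\dot cH^m+c\,\partial_t(H^m).
\end{equation}
If $\dot c\ne0$, the right-hand side has the symbol $\dot ch^m$. If
$\dot c=0$ and $m\ne0$, it has the symbol $mcxh^{m-1}$. In both cases its
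degree is at least $6m-4$, so $6m-5\le\deg S\le6m-1$. By (a) we have
$\{h,\sigma(S)\}\ne0$, so this is the symbol of the left-hand side of
\eqref{S}. This contradicts (b).

Thus every nonzero rational recursion operator has degree zero and a
constant symbol $c$. Applying this to $R-c$ we get $R=c$. The theorem is
proved.

\section{Appendix}

Here we prove Lemma~\ref{shadow}. Partial derivatives refer to the
coordinates $t,y,q,w,v,v_1,\dots$. The second step uses the standard
technique of formal symmetries \cite{MSS}. Let $W$ solve \eqref{linKdV} and
put
\[
A=\sum_{j\ge0}\frac{\partial W}{\partial v_j}D_y^j.
\]

\medskip\noindent
\textbf{Step 1.} We show that
\begin{equation}\label{approx}
\ord\bigl(\bD(A)-[F,A]\bigr)\le1.
\end{equation}
Let $V=\bd v$. By \eqref{var} and \eqref{Q} the expressions
$\bd q,\bd w,V,D_yV,D_y^2V,\dots$ are linearly independent over $\F$.
Applying $\bd$ to \eqref{linKdV} we get
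\[
(\bD-F)\bigl(AV+W_q\bd q+W_w\bd w\bigr)=6D_y(VW).
\]
We compute modulo the span of $\bd q,\bd w,V,D_yV$. The right-hand side lies
in this span. So do the first and second $y$-derivatives of $\bd q$ and
$\bd w$, because $D_y\bd q=2vV$ and $D_y\bd w=yV$. By \eqref{cover},
\[
\bD\bd q\equiv2vD_y^2V\equiv D_y^3\bd q,\qquad
\bD\bd w\equiv yD_y^2V\equiv D_y^3\bd w.
\]
Hence the terms with $W_q$ and $W_w$ drop out. What remains is
$(\bD(A)-[F,A])V\equiv0$, which is \eqref{approx}.

\medskip\noindent
\textbf{Step 2.} We show that the coefficients of $A$ do not depend on
$q,w$. Let $\Lambda=\R^{1/2}=D_y+2vD_y^{-1}+\dots$. Its coefficients are
differential polynomials in $v$, and $\bD(\Lambda)=[F,\Lambda]$. Expand
$A=\sum_jb_j\Lambda^j$ with $b_j\in\F$. Then
\[
\bD(A)-[F,A]=\sum_j\bigl(\dot b_j-[F,b_j]\bigr)\Lambda^j.
\]
Here and below the dot stands for $\bD$ and the prime for $D_y$. Up to terms
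of negative order we have $D_y=\Lambda$ and $D_y^2=\Lambda^2-4v$. Therefore
\[
\dot b-[F,b]=-3b'\Lambda^2-3b''\Lambda+(\dot b-b'''+6vb')+\dots,
\]
where the omitted terms have negative order and vanish if $b'=0$.

Let $m\ge3$ be the least integer such that all $b_j$ with $j>m$ are
constant. By \eqref{approx} the coefficients of
$\Lambda^{m+2},\dots,\Lambda^{m-1}$ vanish. They give, in this order,
\[
b_m'=0,\qquad b_{m-1}'=0,\qquad 3b_{m-2}'=\dot b_m,\qquad
3b_{m-3}'=\dot b_{m-1}.
\]
So $b_m$ and $b_{m-1}$ depend only on $t$, while $b_{m-2}$ and $b_{m-3}$
depend only on $t,y$ and are linear in $y$. If $m\ge4$, the coefficient of
$\Lambda^{m-2}$ vanishes as well:
\[
3b_{m-4}'=\dot b_{m-2}+2\dot b_mv.
\]
By Lemma~\ref{exact} we get $2\dot b_m=2a(t)v+b(t)y$, so $\dot b_m=0$. Then
$b_m$ is constant, contrary to the choice of $m$.

Thus $m=3$, and all $b_j$ with $j\ge0$ are independent of $q,w$. Since $A$
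is a differential operator, it equals the differential part of
$\sum_{j\ge0}b_j\Lambda^j$. This proves the claim.

\medskip\noindent
\textbf{Step 3.} By Step 2 the functions $W_q$ and $W_w$ do not depend on
$v,v_1,\dots$. By \eqref{cover} the fields $\partial_w$ and
$\partial_q-3t\partial_w$ commute with $D_y$ and $\bD$. Hence $W_w$ and
$W_q-3tW_w$ solve \eqref{linKdV}. It is enough to show that every solution
of the form $Z(t,y,q,w)$ is zero.

Put $X=2v\partial_q+y\partial_w$. We have
\[
[\partial_{v_1},D_y]=\partial_v,\qquad [\partial_v,D_y]=X,\qquad
[X,D_y]=-2v_1\partial_q-\partial_w.
\]
Using these relations and \eqref{cover} we find
\begin{align*}
\partial_{v_1}(FZ)&=3D_y(XZ)-2v_1Z_q-Z_w+6Z,\\
\partial_{v_1}(\bD Z)&=-2v_1Z_q-Z_w.
\end{align*}
Therefore $D_y(2vZ_q+yZ_w)+2Z=0$. The coefficient of $v_1$ gives $Z_q=0$,
and the equation becomes
\[
Z_w+yZ_{wy}+y^2vZ_{ww}+2Z=0.
\]
The coefficient of $v$ gives $Z_{ww}=0$. Differentiating with respect to $w$
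we get $Z_w=0$, and then $Z=0$. The lemma is proved.

\section*{Conclusions}

For a scalar evolution equation of order at least two, the nondegenerate
consistent pairs give exactly the nonconstant rational recursion operators.
Their existence is not a criterion of integrability. Equation \eqref{E} has
an autonomous nondegenerate pair and only point symmetries. Equation
\eqref{Dym} has a hierarchy of symmetries and no autonomous nondegenerate
pair. Thus, for the operators considered in \cite{HKS} and integrability in
the sense of the symmetry approach, both implications of
Conjecture~\ref{conj} are false.

If $x$ and $t$ are allowed in the coefficients, \eqref{E} remains a
counterexample, and \eqref{B} shows that neither a formal symmetry nor
linearizability guarantees a nondegenerate pair. We have not addressed
whether a hierarchy of local symmetries guarantees a pair in this wider
class.

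\end{document}
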